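\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ltwo}{\operatorname{L}_2}
\newcommand{\Uthree}{\operatorname{U}_3}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\br}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[Primitive pairs of $K$-groups]{A short proof of Flavell's theorem\\ on primitive pairs of $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

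\begin{abstract}
Flavell proved that two $K$-groups cannot form a weak primitive pair of
characteristic $p$ if they admit elementary abelian coprime operator groups
whose invariant Sylow $p$-subgroups have the same intersection. His proof
builds on three earlier papers and on the classification of $2F$-modules.
We give a short proof from textbook group theory and a few standard facts
about simple groups. The $p$-solvable case is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

The main theorem of \cite{F} will be given a shorter proof. That theorem
extends \cite[Corollary~C]{Fpp} from $p$-solvable groups to $K$-groups, and
it handles the characteristic $p$ case in Flavell's proof of the Nonsolvable
Signalizer Functor Theorem \cite{Fn}. No familiarity with these papers is
needed. We begin with their terminology. All groups are finite, $p$ is a
prime, and a $K$-group is a group whose simple sections are known simple
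groups.

\begin{Definition}
A group $M$ is of \emph{characteristic $p$} when $C_M(O_p(M))\le O_p(M)$.
\end{Definition}

\begin{Definition}
Two distinct nontrivial subgroups $M_1,M_2$ of a group form a
\emph{weak primitive pair} if, for $\{i,j\}=\{1,2\}$, every nontrivial
characteristic subgroup $X$ of $M_i$ that lies in $M_1\cap M_2$ satisfies
$N_{M_j}(X)=M_1\cap M_2$. The pair is of \emph{characteristic $p$} if both
$M_i$ are of characteristic $p$ and both $O_p(M_i)$ lie in $M_1\cap M_2$.
\end{Definition}

\begin{Definition}
For a group $R$ acting coprimely on $G$, we write $O_p(G;R)$ for the
intersection of the $R$-invariant Sylow $p$-subgroups of $G$.
\end{Definition}

\noindent By Sylow's Theorem for coprime action, $O_p(G;R)$ is the largest
$p$-subgroup of $G$ normalized by both $R$ and $C_G(R)$. In particular it
contains $O_p(G)$.

\begin{TheoremA}[Flavell \cite{F}]
Let $M_1$ and $M_2$ be $K$-groups that form a weak primitive pair of
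characteristic $p$. For $i=1,2$ let $R_i$ be an elementary abelian group
acting coprimely on $M_i$. Then
\[
O_p(M_1;R_1)\ne O_p(M_2;R_2).
\]
\end{TheoremA}

We keep the outline of \cite{F}, which draws on ideas of Meierfrankenfeld
and Stellmacher; see also \cite[Chapter~10]{KS}. One shows that $O_p(G;R)$
contains no $2F$-offenders, deduces that a certain normal subgroup of $M_1$
lies in $O_p(M_2)$, and then compares Thompson subgroups. The savings come
from three changes.
\begin{itemize}
\item A count of weights (Lemma~\ref{weights}) excludes all elementary
abelian $2F$-offenders acting on a suitable $q$-group. This replaces the
$p$-solvable theorem \cite[Theorem~B]{Fpp}. Nearly quadratic action and
Thompson's Replacement Theorem are then not needed.
\item An elementary abelian subgroup of $O_p(G;R)$ that is not in $O_p(G)$
either acts nontrivially on such a $q$-group or induces a group of order $p$
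on a component, modulo $O_p(G)$ (Theorem~\ref{dichotomy}). This replaces the
structure theory of \cite{I,II} and the results of Guralnick and Malle
\cite{GM}.
\item The same dichotomy reduces the step into $O_p(M_2)$ to a comparison of
two conjugates (Lemma~\ref{inside}). This replaces \cite[Lemma~4.2]{F}, which
rests on Wielandt's Maximizer Lemma and \cite[Lemma~3.1]{Fpp}.
\end{itemize}

Several ingredients are borrowed. Lemma~\ref{reduction} is a reduction of
Hall--Higman type. The use of two conjugates in Lemma~\ref{inside} goes back
to Meierfrankenfeld and Stellmacher. Lemma~\ref{product} is the count behind
\cite[Lemma~2.5]{Fpp} and Claim~2 in the proof of \cite[Theorem~4.3]{F},
arranged so as to define a characteristic subgroup in the manner of
Glauberman and Solomon \cite{GS}. The proof of Theorem~\ref{onesided} is a
shortened form of Flavell's. We do not address the stronger Conjecture~B of
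\cite{F}, which is known for $p\ge5$ \cite{Fezj}.

\section{Preliminaries}

Coprime Action and the $P\times Q$-Lemma \cite[Chapter~8]{KS} are used
freely. A \emph{hyperplane} of an elementary abelian $p$-group is a subgroup
of index $p$. If such a group $A\ne1$ acts on a $p'$-group $Q$, then $Q$ is
generated by the subgroups $C_Q(B)$ with $B$ a hyperplane of $A$. Coprime
fixed points lift from quotients, so the image of $O_p(G;R)$ in an
$R$-invariant quotient $\br G$ lies in $O_p(\br G;R)$. For $C\unlhd G$, the
inverse image of $O_p(G/C)$ is written $O_p(G\bmod C)$. Modules are finite
dimensional.

The first two lemmas are quoted background on simple groups.

\begin{Lemma}\label{simple}
Let $K$ be a nonabelian simple $K$-group and $r$ a prime not dividing $|K|$.
\begin{enumerate}
\item[(a)] $\Aut(K)$ has cyclic Sylow $r$-subgroups.
\end{enumerate}
Let $\rho\in\Aut(K)$ have order $r$ and put $C=C_K(\rho)$.
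\begin{enumerate}
\item[(b)] Either $F^*(C)$ is a nonabelian simple group, or $C$ is a
Frobenius group and $K$, $C$ are as follows:
\[
\begin{array}{c|cccc}
K&\Ltwo(2^r)&\Sz(2^r)&\Ltwo(3^r)&\Uthree(2^r)\\ \hline
C&3{:}2&5{:}4&2^2{:}3&3^2{:}Q_8
\end{array}
\]
\item[(c)] Unless $K$ is $\Ltwo(2^r)$ or $\Sz(2^r)$, no $\rho$-invariant
subgroup lies strictly between $C$ and $K$.
\item[(d)] No nontrivial $\rho$-invariant $r'$-subgroup of $\Aut(K)$
centralizes $C$.
\end{enumerate}
\end{Lemma}

\noindent See \cite[Theorems~7.1.2 and 2.2.7]{GLS} for (a) and (b),
\cite{BGL} for (c), and the proof of \cite[Theorem~7.1.4]{GLS} for (d).
These facts are also collected in \cite[Theorem~4.1]{I}.

\begin{Lemma}\label{rankone}
Let $K$ be $\Ltwo(2^r)$ or $\Sz(2^r)$, with $r$ an odd prime.
\begin{enumerate}
\item[(a)] $|\Out(K)|=r$.
\item[(b)] A maximal subgroup of $K$ either has order dividing
$2^{2r}(2^r-1)$, or is a Frobenius group with a complement of order $2$ or
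$4$ and a cyclic kernel of order prime to $2(2^r-1)$.
\item[(c)] A nontrivial irreducible projective representation of $K$ in odd
characteristic has degree at least $7$.
\end{enumerate}
\end{Lemma}

\noindent See \cite[Theorem~2.5.12]{GLS} for (a), \cite[II.8.27]{H} and
\cite[Theorem~9]{S} for (b), and \cite{LS} for (c).

For the rest of this section, $p,q,r$ are distinct primes and $H=RPQ$ is a
group in which $Q$ is a normal $q$-subgroup, $P$ is a $p$-subgroup, and $R$
is an $r$-subgroup normalizing $P$. We write $E=Q/\Phi(Q)$ additively.

\begin{Lemma}\label{weights}
Assume that
\begin{itemize}
\item $E$ is irreducible for $RP$, and $C_E(R)=0$;
\item $E$ is faithful and homogeneous as a module for $P$;
\item $PQ$ centralizes $\Phi(Q)$.
\end{itemize}
Let $V$ be a faithful irreducible $\GF(p)H$-module. Then
$|V:C_V(A)|>|A|^2$ for every elementary abelian subgroup $A\ne1$ of $P$.
\end{Lemma}

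\begin{proof}
Let $A$ be a counterexample of least order $p^m$. For a hyperplane $B$ of
$A$ put $E_B=[C_E(B),A]$. Fix $B$ with $E_B\ne0$, take $a\in A\setminus B$,
and set
\[
U=C_V(B),\qquad t=\dim U/C_U(a).
\]
We have $\dim V/C_V(A)\le 2m$. If $m>1$ then $\dim V/U>2(m-1)$ by
minimality. Hence
\begin{equation}\tag{$1$}
t\le2,\quad\text{and}\quad t\le1\text{ if }m>1.
\end{equation}

Extend scalars to the algebraic closure of $\GF(p)$, obtaining
$\widetilde V$. A nontrivial normal subgroup of $H$ fixes no nonzero vector
of $V$, and so none of $\widetilde V$. Decompose $\widetilde V$ into weight
spaces for $Z=Z(Q)$ and add up the spaces in each $P$-orbit. This gives
\[
\widetilde V=V_1\oplus\dots\oplus V_s,
\]
where the $V_i$ are $PQ$-modules permuted by $R$. Put $U_i=C_{V_i}(B)$.

\begin{Claim}
$R$ normalizes $V_1$.
\end{Claim}

\begin{proof}
The image of $X=[C_Q(B),A]$ in $E$ is $E_B$. By homogeneity $E_B$ meets
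every irreducible $P$-submodule of $E$ nontrivially, so $Q=\gen{X^P}$. Thus
$X$ acts nontrivially on each $V_i$ and, by the $P\times Q$-Lemma, on each
$U_i$. Then $a$ acts nontrivially on each $U_i$, and therefore $s\le t$.

If the claim fails then $r\le s\le t\le 2$. So $r=s=t=2$, the primes $p$ and
$q$ are odd, and $\dim[U_1,a]=1$. Choose $x\in C_Q(B)$ with $[a,x]$
nontrivial on $U_1$. Put $L=\gen{a,a^x}$ and $D=L\cap Q$. As $L=D\gen{a}$ is
generated by $p$-elements, $D=[D,a]$. The $L$-module $[U_1,D]$ is nonzero and
has dimension at most $2$. Since $q$ is odd, $D$ acts diagonally on it. Since
$p$ is odd, $a$ fixes each of the at most two weights of $D$. So $D=[D,a]$
centralizes $[U_1,D]$, contrary to Coprime Action.
\end{proof}

The number of weights of $Z$ on $V_1$ is a power of $p$, so $R$ fixes one of
them, say $\lambda$. Now $\lambda\ne1$, and $Q=[Q,R]$ because $C_E(R)=0$.
Hence $Z\ne Q$, and the irreducibility of $E$ gives $Z=\Phi(Q)$. So $P$
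centralizes $Z$, and $\lambda$ is $H$-invariant. Its kernel is normal in $H$
and fixes a nonzero vector, so it is trivial. Thus $Z$ is cyclic and central
in $H$.

It follows that $|Q'|=q$ and that commutation defines a nondegenerate
$RP$-invariant symplectic form on $E$. Write $|E|=q^{2n}$. As $C_V(Q')=0$,
every irreducible constituent of $Q$ on $\widetilde V$ has dimension $q^n$.

\begin{Claim}
$q^n\le\dim V\le6$.
\end{Claim}

\begin{proof}
The space $E$ is the orthogonal direct sum of $C_E(A)$ and the subspaces
$E_{B'}$, as $B'$ runs over the hyperplanes of $A$. So each $E_{B'}$ is
nondegenerate, and at most $n$ of them are nonzero. The hyperplanes with
$E_{B'}\ne0$ intersect in $C_A(E)=1$, whence $m\le n$.

Since $E_B$ is nondegenerate, there are $x,y\in C_Q(B)$ such that $[a,x]$ and
$[a,y]$ do not commute. Then $\gen{a,a^x,a^y}$ acts on $U$ and contains $Q'$,
so it fixes no nonzero vector. Thus $\dim U\le3t$. If $m=1$ then $U=V$, and
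$(1)$ gives the claim.

Suppose $m\ge2$. Then $t=1$, $\dim U\le 3$ and
\[
q^n\le\dim V\le 2m+\dim U-1\le 2n+2.
\]
As $n\ge2$, this forces $q=2$. The generator of $Q'$ acts on $U$ as $-1$, and
has determinant $1$ there because it is a commutator in $C_Q(B)$. So
$\dim U=2$ and $2^n\le\dim V\le2n+1$. Hence $n=2$ and $\dim V\le5$.
\end{proof}

The image of $RP$ in $\Sp_{2n}(q)$ is a $\{p,r\}$-group of order divisible by
$pr$. This rules out $q^n=2$ and $q^n=3$, where only two primes divide
$|\Sp_{2n}(q)|$. If $q^n=4$ then $\Sp_4(2)\cong\Sym(6)$ has a subgroup of
order $15$ or $45$, and so an element of order $15$, which is false. Finally
let $q^n=5$. Then $\dim V=5$ and $Q'$ acts by scalars, so $5$ divides $p-1$.
But $p$ divides $|\Sp_2(5)|=120$, a contradiction.
\end{proof}

\begin{Lemma}\label{reduction}
Assume that $R$ is abelian and $[C_Q(R),P]=1$. Let $V$ be a $\GF(p)H$-module
on which $Q$ acts faithfully, and let $A\le P$ be elementary abelian with
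$[Q,A]\ne1$. Then there is a subgroup $B<A$ with
\[
|C_V(B):C_V(A)|>|A:B|^2.
\]
\end{Lemma}

\begin{proof}
The conclusion involves only $A$ and $V$, so we may take $R$, $P$ and $Q$
minimal subject to the hypotheses. Then $P=\gen{A^{RP}}$. Every proper
$RP$-invariant subgroup of $Q$ is centralized by $A$, and hence by $P$. So
$Q=[Q,P]$, and $E$ is irreducible for $RP$ by Maschke's Theorem. The normal
subgroup $C_H(\Phi(Q))$ contains $P$, so it contains $Q$. Also
$C_E(R)\le C_E(P)=0$.

The abelian group $R$ permutes the homogeneous components of $P$ on $E$
transitively, so they all have the same stabilizer $R_0$ in $R$. If $R_0$
fixed a nonzero vector in one of them, the sum of its $R$-orbit would be a
nonzero element of $C_E(R)$. Hence $C_E(R_0)=0$, and $P$ centralizes
$C_Q(R_0)\le\Phi(Q)$. By minimality $R=R_0$. Thus $E$ is homogeneous for $P$.

Let $V_0$ be an irreducible $H$-submodule of $[V,Q]$. Then $C_Q(V_0)<Q$, so
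$C_Q(V_0)\le\Phi(Q)$, and $C_H(V_0)$ centralizes $E$. Conversely
$C_P(E)=C_P(Q)$ is a normal $p$-subgroup of $H$, so it centralizes $V_0$.
Therefore Lemma~\ref{weights} applies to $H/C_H(V_0)$ acting on $V_0$. With
$B=C_A(V_0)=C_A(Q)<A$ we obtain
\[
|C_V(B):C_V(A)|\ge|V_0:C_{V_0}(A)|>|A:B|^2.\qedhere
\]
\end{proof}

\section{The subgroups $O_p(G;R)$}

All that we need to know about $O_p(G;R)$ is contained in the next result.

\begin{Theorem}\label{dichotomy}
Let the elementary abelian $r$-group $R$ act coprimely on a $K$-group $G$
with $O_p(G)=1$. Put $P=O_p(G;R)$ and let $A\ne1$ be an elementary abelian
subgroup of $P$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There are a prime $q\ne p$, a subgroup $R_0\le R$ and an
$R_0P$-invariant $q$-subgroup $Q\le G$ with $[Q,A]\ne1$ and
$[C_Q(R_0),P]=1$.
\item[(b)] $p$ is odd, and $G$ has a component $K$ such that $K/Z(K)$ is
$\Ltwo(2^r)$ or $\Sz(2^r)$ with $r$ odd, $|A:C_A(K)|=p$, and
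$K\le\gen{A,A^g}$ for some $g\in K$.
\end{enumerate}
\end{Theorem}

We first treat a single simple group, which we identify with its group of
inner automorphisms.

\begin{Lemma}\label{onecomponent}
Let $K$, $r$, $\rho$ and $C$ be as in Lemma~\ref{simple}, and let $p\ne r$.
Let $P$ be a $p$-subgroup of $\Aut(K)$ normalized by $\rho$ and $C$, and let
$a\in P$ have order $p$. Then $P\le K$ and one of the following holds.
\begin{enumerate}
\item[(a)] For some prime $q\ne p$ there is a $\gen{\rho}P$-invariant
$q$-subgroup $Q\le K$ with $[Q,a]\ne1$ and $C_Q(\rho)=1$.
\item[(b)] $K$ is $\Ltwo(2^r)$ or $\Sz(2^r)$, $p$ and $r$ are odd, $P$ is
cyclic, and $K=\gen{a,a^g}$ for some $g\in K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $K$ is $\Ltwo(2^r)$ or $\Sz(2^r)$. Then $r$ is odd, and $P\le K$
by Lemma~\ref{rankone}(a). Let $M$ be a maximal subgroup of $K$ containing
$PC$. The order of $O_{2'}(C)$ is $3$ or $5$, and does not divide $2^r-1$. By
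Lemma~\ref{rankone}(b), $M$ is a Frobenius group whose cyclic kernel $T$
contains $O_{2'}(C)$. If $p=2$ then $[P,O_{2'}(C)]\le P\cap T=1$, which is
impossible in a Frobenius group. So $p$ is odd and $P\le T$. By
Lemma~\ref{rankone}(b) again, every maximal subgroup containing $a$
normalizes $\gen a$, and so equals $M$. Thus (b) holds for any
$g\in K\setminus M$.

In the remaining cases, Lemma~\ref{simple}(c) applied to $(P\cap K)C$ gives
$P\cap K\le O_p(C)$. Also $1\ne[P,C]\le P\cap K$ by Lemma~\ref{simple}(d).
So $O_p(C)\ne1$. By Lemma~\ref{simple}(b), either $K=\Ltwo(3^r)$ and $p=2$,
or $K=\Uthree(2^r)$ and $p=3$. In both cases $r\ge5$ and $C=ND$, where
$N=O_p(C)$ has order $p^2$ and $D$ is a $p'$-group acting irreducibly on $N$.
Hence $N=P\cap K\le Z(P)$. Now $C_P(D)=C_P(C)=1$ by Lemma~\ref{simple}(d), so
$P=[P,D]=N$.

Choose $z\in P\setminus\gen a$ and put $Y=O_{p'}(C_K(z))$. In $\Ltwo(3^r)$
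the group $C_K(z)$ is dihedral of order $3^r+1$. So $Y$ is cyclic of order
$(3^r+1)/4$ and is inverted by $a$. In $\Uthree(2^r)$ the group $P$ is the
image of an extraspecial subgroup of $\SU_3(2^r)$ of order $27$ and exponent
$3$. So $z$ lifts to $\operatorname{diag}(1,\omega,\omega^2)$ in an
orthonormal basis, where $\omega$ has order $3$, and $a$ permutes the three
eigenspaces cyclically. Here $Y$ is the $3'$-part of the diagonal subgroup.
It has order $((2^r+1)/3)^2$, and $a$ acts nontrivially on it.

In both cases $Y$ is abelian, is $\gen{\rho}P$-invariant, has order prime to
$6$, and is not centralized by $a$. As $C$ is a $\{2,3\}$-group, (a) holds
for some Sylow subgroup $Q$ of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Since $P\ne O_p(G)$ we have $R\ne1$, so $r$ does not divide $|G|$. If $A$
acts nontrivially on $Q=O_q(G)$ for some prime $q$, then
$[C_Q(R),P]\le Q\cap P=1$ and (a) holds. So suppose that $A$ centralizes
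$F(G)$. As $C_G(F^*(G))$ lies in the $p'$-group $F(G)$, there is a component
$K$ with $[K,A]\ne1$. Put
\[
R_0=N_R(K),\qquad \br K=K/Z(K),\qquad C=C_{\br K}(R_0).
\]
By Lemma~\ref{simple}(a), $R_0$ induces a group of order $1$ or $r$ on
$\br K$. In either case $C$ is not a $p$-group, by Lemma~\ref{simple}(b).

For $c\in C_K(R_0)$ let $\hat c$ be the product of the elements $c^\sigma$,
as $\sigma$ runs over a transversal to $R_0$ in $R$ that contains $1$. The
factors lie in distinct components, so they commute. Hence $\hat c\in C_G(R)$
and $\hat c$ normalizes $P$.

We claim that $P$ normalizes $K$. Choose $c$ to be a $p'$-element outside
$Z(K)$, and let $x\in P$. Then $\hat c^{-1}\hat c^{\,x}\in P\cap E(G)$. If
$K^x$ were not in the orbit $K^R$, the coordinate of this $p$-element in the
direct factor $K^x/Z(K^x)$ of $E(G)/Z(E(G))$ would be the nontrivial
$p'$-element given by $c^x$. So $K^x\in K^R$, and $P$ acts on $K^R$. Its
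orbits there are permuted transitively by $R$. Their common length is thus a
power of both $p$ and $r$, and the claim follows.

Let $\br P$ and $\br A$ be the images of $P$ and $A$ in $\Aut(\br K)$. An
automorphism of $K$ that is trivial on $\br K$ is trivial, so $\br A\ne1$.
Since $\hat c$ acts on $K$ as $c$ does, $C$ normalizes $\br P$. If $C=\br K$
then $[\br P,\br K]\le O_p(\br K)=1$, which is false. So $R_0$ induces a
group $\gen\rho$ of order $r$, and Lemma~\ref{onecomponent} applies to
$\br P$ and any nonidentity element of $\br A$. In particular $P$ induces
inner automorphisms on $K$, and so centralizes $Z(K)$.

In case (a) of that lemma, the inverse image in $K$ of the given $q$-subgroup
is nilpotent. Let $Q$ be its Sylow $q$-subgroup. Then $[Q,A]\ne1$ and
$C_Q(R_0)\le Z(K)$, so (a) holds. In case (b), $|\br A|=p$ and for some
$g\in K$ the subgroup $L=\gen{A,A^g}$ of $AK$ induces $\br K$ on $\br K$.
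Then $L'\le K$ and $K=L'Z(K)$. Hence $K=L'$ and (b) holds.
\end{proof}

\begin{Corollary}\label{hyperplane}
In the situation of Theorem~\ref{dichotomy}, there are a hyperplane $B$ of
$A$ and an element $g\in C_G(B)$ such that $\gen{A,A^g}$ is not a $p$-group.
\end{Corollary}

\begin{proof}
In case (b) take $B=C_A(K)$. In case (a) choose $B$ and $g\in C_Q(B)$ with
$[A,g]\ne1$. Then $\gen{A,A^g}$ meets $Q$ nontrivially.
\end{proof}

\section{Proof of the main theorem}

\begin{Theorem}\label{offenders}
Let the elementary abelian group $R$ act coprimely on the $K$-group $G$, let
$V$ be a $\GF(p)[RG]$-module, and put $N=O_p(G\bmod C_G(V))$. If
$A\le O_p(G;R)$ is elementary abelian and $A\not\le N$, then
\[
|V:C_V(A)|>|A:A\cap N|^2.
\]
\end{Theorem}

\begin{proof}
Replacing $V$ by the direct sum of its $RG$-composition factors does not
increase $|V:C_V(A)|$, and it makes $N$ the kernel of $G$. Passing to $G/N$,
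we may assume that $G$ is faithful and $N=O_p(G)=1$. By induction on $|A|$,
it suffices to find $B<A$ with
\[
|C_V(B):C_V(A)|>|A:B|^2.
\]
In case (a) of Theorem~\ref{dichotomy}, apply Lemma~\ref{reduction} to
$R_0PQ$. In case (b) put $B=C_A(K)$ and $U=C_V(B)$. By the
$P\times Q$-Lemma, $K$ acts nontrivially on $U$. Being perfect, it acts
nontrivially on $U/C_U(K)$. As $K\le\gen{A,A^g}$, Lemma~\ref{rankone}(c)
gives
\[
7\le\dim U/C_U(K)\le2\dim U/C_U(A).
\]
So $|U:C_U(A)|>p^2=|A:B|^2$.
\end{proof}

\begin{Definition}
An elementary abelian normal subgroup $V$ of a $p$-group $P$ is
\emph{$2F$-free in $P$} if
\[
|V:C_V(A)|>|A:C_A(V)|^2
\]
for every elementary abelian $A\le P$ with $[V,A]\ne1$.
\end{Definition}

\noindent When $[V,A]=1$ the two sides are equal. Note also that $V$ is then
$2F$-free in every subgroup of $P$ that contains it.

\begin{Lemma}\label{product}
Every $p$-group $P$ has a unique largest $2F$-free subgroup $W(P)$.
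\end{Lemma}

\begin{proof}
Let $U$ and $V$ be $2F$-free in $P$. If $[U,V]\ne1$, then each of
$|U:C_U(V)|$ and $|V:C_V(U)|$ exceeds the other. So $W=UV$ is elementary
abelian. Let $A\le P$ be elementary abelian with $[W,A]\ne1$, and put
$B=C_A(U)$. Then
\begin{align*}
|W:C_W(A)|&=|W:C_W(B)|\,|C_W(B):C_W(A)|\\
&\ge|V:C_V(B)|\,|U:C_U(A)|\\
&>|B:C_B(V)|^2\,|A:B|^2=|A:C_A(W)|^2.
\end{align*}
The last inequality is strict because $[V,B]\ne1$ or $[U,A]\ne1$. Thus $UV$
is $2F$-free.
\end{proof}

\begin{Lemma}\label{inside}
Let the elementary abelian group $R$ act coprimely on a $K$-group $G$ of
characteristic $p$. If $O_p(G)\le P\le O_p(G;R)$ and $V$ is $2F$-free in $P$,
then $V\le O_p(G)$.
\end{Lemma}

\begin{proof}
Put $T=O_p(G)$ and suppose that $V\not\le T$. Apply
Corollary~\ref{hyperplane} to $VT/T$ in $G/T$. This gives a hyperplane $B$ of
$V$ containing $V\cap T$, and an element $g$ normalizing $BT$, such that
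$L=\gen{V,V^g}$ is not a $p$-group. Set
\[
d=|B^g:C_{B^g}(V)|,\qquad e=|B:C_B(V^g)|.
\]
Replacing $g$ by $g^{-1}$ interchanges $d$ and $e$, so we may assume
$e\le d$. Now $B^g\le BT\le P$ and
\[
|V:C_V(B^g)|\le|V:C_B(V^g)|=pe\le pd.
\]
If $d>1$ then $pd\le d^2$, contrary to $V$ being $2F$-free. So $d=e=1$, and
$L$ centralizes $B$ and $B^g$.

Since $T$ normalizes $V$, we have $[T,V]\le V\cap T\le B$. Likewise
$[T,V^g]\le B^g$. Hence $[T,L,L]=1$, and every $p'$-element of $L$
centralizes $T$. As $G$ is of characteristic $p$, this makes $L$ a $p$-group,
a contradiction.
\end{proof}

For a $p$-group $P$, let $J(P)$ be generated by the elementary abelian
subgroups of $P$ of largest order. If $J(P)\le T\le P$ then $J(T)=J(P)$.
Theorem~A comes from two applications of the following one-sided statement.
It includes \cite[Theorem~4.3(b)]{F}, where $V$ is the subgroup $Y_M$.

\begin{Theorem}\label{onesided}
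Let $M$ and $S$ be subgroups of a group, each a $K$-group of characteristic
$p$. Let the elementary abelian groups $R_M$ and $R_S$ act coprimely on $M$
and $S$ respectively, and put $P=\gen{O_p(M),O_p(S)}$. Assume that
\begin{itemize}
\item $P\le O_p(M;R_M)\cap O_p(S;R_S)$;
\item $M$ has an elementary abelian characteristic $p$-subgroup $V$ such that
$O_p(M/C_M(V))=1$ and $C_S(V)\le M$.
\end{itemize}
Then $J(P)=J(O_p(S))$.
\end{Theorem}

\begin{proof}
Put $T=O_p(S)$. By Theorem~\ref{offenders}, applied to $M$, the subgroup $V$
is $2F$-free in $P$. Lemma~\ref{inside}, applied to $S$, gives $V\le T$. So
$V$ lies in $W=W(T)$, which is characteristic in $S$. Set
\[
C=C_S(W),\qquad N=O_p(S\bmod C).
\]
Then $C\le C_S(V)\le M\cap S$, so $C$ normalizes $P$. Thus $P\cap N$ is
normal in $(P\cap N)C$, which is subnormal in $N$. Therefore $P\cap N\le T$.

Let $A$ be an elementary abelian subgroup of $P$ of largest order. Comparing
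$|A|$ with $|WC_A(W)|$ gives
\begin{equation}\tag{$2$}
|W:C_W(A)|\le|A:C_A(W)|.
\end{equation}
Put $A_0=A\cap N$. Then $C_A(W)\le A_0\le T$ and $W$ is $2F$-free in $T$, so
\[
|A_0:C_A(W)|^2\le|W:C_W(A_0)|\le|W:C_W(A)|.
\]
If $A\ne A_0$ then Theorem~\ref{offenders}, applied to $S$, gives
\[
|A:A_0|^2<|W:C_W(A)|.
\]
The product of these two inequalities contradicts $(2)$. So $A=A_0\le T$.
Hence $J(P)\le T$ and $J(P)=J(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Suppose that $O_p(M_1;R_1)=O_p(M_2;R_2)$. This subgroup contains
$P=\gen{O_p(M_1),O_p(M_2)}$.

Let $\{i,j\}=\{1,2\}$. As $M_i\ne1$ we have $O_p(M_i)\ne1$. Choose $V$
minimal among the nontrivial characteristic subgroups of $M_i$ contained in
$\Omega_1(Z(O_p(M_i)))$. The fixed points of $O_p(M_i/C_{M_i}(V))$ on $V$
form another such subgroup, so $O_p(M_i/C_{M_i}(V))=1$. Also
$V\le M_1\cap M_2$, so $C_{M_j}(V)\le N_{M_j}(V)\le M_i$.
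Theorem~\ref{onesided} gives $J(P)=J(O_p(M_j))$.

Thus $J(P)$ is a nontrivial subgroup of $M_1\cap M_2$ that is characteristic
in both $M_1$ and $M_2$. By the definition of a weak primitive pair,
\[
M_1=N_{M_1}(J(P))=M_1\cap M_2=N_{M_2}(J(P))=M_2,
\]
although $M_1$ and $M_2$ are distinct.
\end{proof}

\end{document}
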